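\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\newtheorem{conv}[equation]{Convention}
\newtheorem{setup}[equation]{Setup}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\ot}{\otimes}
\newcommand{\otl}{\otimes^{\mathrm{L}}}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{H}

\title{Rigid Dualizing Complexes over Singular Base Rings}
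\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ornaghi, Singh and Yekutieli prove that a ring $A$, essentially of finite type over a finite-dimensional regular ring $\K$, has a unique rigid dualizing complex. We study the same rigidity equation over an arbitrary noetherian ring $\K$, with no assumption of finite flat dimension on the ring or on the complex. If the closed points of $A$ have positive residue characteristic, we prove that a rigid dualizing complex exists exactly when $A$ has finite dimension, $\K$ is Gorenstein along $A$, and the Tate homology of $A$ with itself vanishes. In characteristic zero these conditions are sufficient but not necessary. There we construct rigid dualizing complexes of infinite flat dimension, and classify them for quotients of complete local complete intersections. In every characteristic, regular rings are the only bases over which all finite algebras have rigid dualizing complexes.
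\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The dualizing complexes of Grothendieck duality \cite{RD} are unique only up to shifts and invertible twists, and they have nontrivial automorphisms. For algebras over a field, Van den Bergh \cite{VdB} removed this ambiguity by asking for an isomorphism between the complex and its square. Yekutieli and Zhang \cite{YZ} adapted the idea to a homomorphism $\K \to A$ of commutative rings. The square of $M \in \DD(A)$ is then
\[ \Sq_{A/\K}(M) = \RHom_{A \otl_{\K} A}(A, M \otl_{\K} M) \in \DD(A). \]

\begin{dfn} \label{dfn:rigid}
A \emph{rigid dualizing complex} over $A/\K$ is a dualizing complex $R$ over $A$, together with an isomorphism $\rho : R \to \Sq_{A/\K}(R)$ in $\DD(A)$.
\end{dfn}

The main theorem of Ornaghi, Singh and Yekutieli \cite[Theorem 11.3]{OSY} concerns a regular ring $\K$ of finite dimension. It says that every essentially finite type (EFT) $\K$-ring has a rigid dualizing complex, unique up to a unique rigid isomorphism.

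For singular bases, the closest earlier result is due to Avramov, Iyengar and Lipman \cite[Theorem 4]{AIL}, and rests on the reduction formula of \cite{AILN}. It gives existence and uniqueness when $\K$ is Gorenstein, $\dim A$ is finite, and $A$ has finite flat dimension over $\K$. Shaul \cite{Sh} extended it to DG rings. In another direction, Bhatt, Blickle, Schwede and Tucker \cite{BBST} construct canonical dualizing complexes for $F$-finite rings.

In \cite{YZ,OSY,Sh} the definition of rigidity also requires $R$ to have finite flat dimension over $\K$, and the reduction formula of \cite{AILN} has the same hypothesis. Over a finite-dimensional regular base this is automatic. We do not impose it, and we ask when the equation $R \cong \Sq_{A/\K}(R)$ has a dualizing solution at all.

\medskip
Here are the results. Let $\K$ be any noetherian ring and let $A$ be an EFT $\K$-ring. Choose a \emph{presentation} $\K \to P \to A$, meaning that $P$ is a localization of $\K[t_1, \ldots, t_n]$ and $P \to A$ is surjective. Put $D := \RHom_P(A,P)$, and consider two conditions.
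\begin{itemize}
\item[(G)] For each maximal ideal of $A$, with preimage $\p \subseteq \K$, the ring $\K_{\p}$ is Gorenstein.
\item[(T)] The evaluation morphism $\nu : A \otl_P A \to \RHom_P(D,A)$ is an isomorphism.
\end{itemize}
The formula for $\nu$ is $\nu(a \ot a')(\phi) = \pm\, a \cdot \phi(a')$. Suppose (G) holds and $\dim A < \infty$. Take resolutions $F \to A$ and $F' \to D$ by finite projective $P$-modules. The cone of $F \to \Hom_P(F',P)$ is a shifted complete resolution of $A$, and tensoring this map with $A$ gives $\nu$. Thus (T) says that the Tate homology $\widehat{\Tor}{}^P_i(A,A)$ vanishes for all $i \in \mathbb{Z}$.

\begin{thm}[Existence Criterion] \label{thm:main}
Let $\K$ be a noetherian ring, and let $A$ be an EFT $\K$-ring with a presentation as above.
\begin{enumerate}
\item If $\dim A < \infty$ and \textup{(G)} and \textup{(T)} hold, then $D[n]$ is a rigid dualizing complex over $A/\K$.
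\item Assume that $A/\m$ has positive characteristic for every maximal ideal $\m$. If $A/\K$ has a rigid dualizing complex, then $\dim A < \infty$ and \textup{(G)} and \textup{(T)} hold.
\item A rigid dualizing complex over $A/\K$ is unique up to a unique rigid isomorphism.
\end{enumerate}
\end{thm}

Condition (T) holds when $A$ has finite flat dimension over $\K$, because $A$ is then perfect over $P$ \cite[Section 13]{OSY}. So item (1) contains the existence theorems of \cite{OSY} and \cite{AIL}. Item (3) follows by the usual argument. Most of the work goes into item (2), which covers all $\mathbb{F}_p$-rings $A$ and all $A$ of finite type over $\mathbb{Z}$. Note that the Gorenstein property of the base is one of its conclusions.

The next theorem has no restriction on the characteristic.

\begin{thm} \label{thm:base}
For a noetherian ring $\K$ the following are equivalent.
\begin{itemize}
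\item[(i)] $\K$ is regular of finite dimension.
\item[(ii)] Every EFT $\K$-ring has a rigid dualizing complex relative to $\K$.
\item[(iii)] Every finite $\K$-ring has a rigid dualizing complex relative to $\K$.
\end{itemize}
\end{thm}

One might expect Theorem \ref{thm:main}(2) to hold in characteristic zero too. It does not, because a second kind of solution appears.

\begin{thm}[Characteristic Zero] \label{thm:zero}
Let $(Q,\n)$ be a complete regular local ring containing $\Q$. Let $J \subseteq I \subseteq \n$ be ideals, with $J$ generated by a regular sequence. Put $\K := Q/J$ and $A := Q/I$. Choose minimal generators $f_1, \ldots, f_c$ of $J$ such that $f_1, \ldots, f_h \in \n I$, while $f_{h+1}, \ldots, f_c$ are linearly independent in $I/\n I$.

Then $A/\K$ has a rigid dualizing complex if and only if $A$ has finite projective dimension over $Q/(f_{h+1}, \ldots, f_c)$. In this case the rigid dualizing complex is $\RHom_{\K}(A,\K)[2h]$.
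\end{thm}

For example, if $J \subseteq \n I$ then a rigid dualizing complex always exists. Whenever one exists and $h>0$, the ring $A$ has infinite flat dimension over $\K$, and the complex differs from Grothendieck's by the shift $2h$. Outside the setting of Theorem \ref{thm:zero}, our answer in characteristic zero is incomplete. Remark \ref{rem:left} says what remains.

\medskip
The paper is arranged as follows. Section \ref{sec:sq} reduces the problem to a surjection of complete local rings $P \to A$. Section \ref{sec:bdd} uses the homotopy Lie algebras of $P$ and $A$ to prove that rigidity forces $R \otl_P R$ to be bounded; this is where the characteristic matters. Section \ref{sec:counit} treats $\rho$ as a comultiplication, constructs a counit for it, and deduces that $P$ is Gorenstein. Theorems \ref{thm:main} and \ref{thm:base} are proved in Section \ref{sec:crit}, and Theorem \ref{thm:zero} in Section \ref{sec:zero}.

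\section{The Squaring Operation and Reduction to Complete Local Rings} \label{sec:sq}

This section collects properties of the square that need no bound on flat dimension. Our reference for derived categories of DG modules is \cite{Ye2}.

\begin{conv}
Rings are commutative and noetherian. Gradings are cohomological. DG rings are nonpositive and strongly commutative. We identify the derived categories of quasi-isomorphic DG rings by restriction. We call a dualizing complex \emph{rigid} if it admits some $\rho$ as in Definition \ref{dfn:rigid}.
\end{conv}

By \cite[Theorems 0.3.4 and 0.3.5]{Ye1}, the square is a functor on all of $\DD(A)$. It can be computed as $\RHom_{\tilde A \ot_{\tilde \K} \tilde A}(A, M \otl_{\tilde \K} M)$, for any K-flat DG ring resolution $\tilde \K \to \tilde A$ of $\K \to A$. It satisfies $\Sq(a\phi) = a^2 \Sq(\phi)$ for $a \in A$ \cite[Theorem 7.16]{Ye1}. Clearly $\Sq(M[s]) \cong \Sq(M)[2s]$.

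We shall use one adjunction several times. Let $K$ be a Koszul DG ring over a ring $S$, and let $B$ be a DG $S$-ring. For $N \in \DD(K \ot_S B)$ and $X \in \DD(B)$ we have
\begin{equation} \label{eqn:kos}
\RHom_B(N,X) \cong \RHom_{K \ot_S B} \bigl( N, \Hom_S(K,X) \bigr).
\end{equation}

The proof of the next proposition is the standard one; cf.\ \cite{VdB} and \cite[Theorem 13.5.4]{Ye2}.

\begin{prop} \label{prop:uniq}
There is exactly one rigid isomorphism between any two rigid dualizing complexes $(R,\rho)$ and $(R',\rho')$ over $A/\K$.
\end{prop}

\begin{proof}
By \cite[V.3.1]{RD} we have $R' \cong R \otl_A L$ for an invertible complex $L$. The DG module $L \otl_{\K} L$ is perfect over $A \otl_{\K} A$, so tensor evaluation gives
\[ \Sq(R \otl_A L) \cong \Sq(R) \otl_A L \otl_A L . \]
Using rigidity and applying $\RHom_A(R,-)$, we get $L \cong L \otl_A L$. Hence $L \cong A$, and there is an isomorphism $\phi : R \to R'$.

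Since $\operatorname{End}_{\DD(A)}(R) = A$, we have $\Sq(\phi) \circ \rho = a \cdot \rho' \circ \phi$ for a unit $a$. Every isomorphism $R \to R'$ is $b\phi$ for a unit $b$. It is rigid exactly when $b^2 a = b$, that is, when $b = a^{-1}$.
\end{proof}

\begin{lem} \label{lem:pres}
Given a presentation $\K \to P \to A$ with $n$ variables, we have $\Sq_{A/\K}(M) \cong \Sq_{A/P}(M)[-n]$ for all $M \in \DD(A)$. Thus $R$ is rigid over $A/P$ if and only if $R[n]$ is rigid over $A/\K$.
\end{lem}

\begin{proof}
Take a semi-free DG $P$-ring resolution $\tilde A \to A$, and a semi-free resolution $\tilde M \to M$ over $\tilde A$. Put $S := P \ot_{\K} P$, $B' := \tilde A \ot_{\K} \tilde A$ and $X' := \tilde M \ot_{\K} \tilde M$.

The Koszul DG $S$-ring $K$ on the elements $t_i \ot 1 - 1 \ot t_i$ resolves $P$. Since $B'$ and $X'$ are K-flat over $S$, the maps $K \ot_S B' \to \tilde A \ot_P \tilde A$ and $K \ot_S X' \to \tilde M \ot_P \tilde M$ are quasi-isomorphisms. Now apply (\ref{eqn:kos}) with $N = A$, and the self-duality $\Hom_S(K,X') \cong (K \ot_S X')[-n]$.
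\end{proof}

\begin{setup} \label{set:surj}
We are given a surjective ring homomorphism $u : P \to A$. We fix a semi-free DG $P$-ring resolution $\tilde A \to A$ with $\tilde A^0 = P$, and put $B := \tilde A \ot_P \tilde A$. For $M,N \in \DD(A)$ we write $M \boxtimes N := M \otl_P N \in \DD(B)$.
\end{setup}

In this setup $\HH^0(B) = A$, and every $\HH^i(B)$ is a finite $A$-module. For $N \in \DD(A)$, adjunction gives
\begin{equation} \label{eqn:adj}
\RHom_A \bigl( N, \Sq_{A/P}(M) \bigr) \cong \RHom_B(N, M \boxtimes M).
\end{equation}

\begin{lem} \label{lem:point}
Under Setup \ref{set:surj}, assume that $P$ and $A$ are complete local, with residue field $k$. A dualizing complex $R$ over $A$ is rigid over $A/P$ if and only if $\RHom_B(k, R \boxtimes R)$ and $\RHom_A(k,R)$ have isomorphic cohomology.
\end{lem}

\begin{proof}
Necessity follows from (\ref{eqn:adj}). For sufficiency, put $X := R \boxtimes R$ and $N := \Sq_{A/P}(R)$. The cohomology modules of $X$ are finite, so $X$ is derived complete: $\RHom_P(P_x,X) = 0$ for every nonunit $x$ \cite[Tag 091N]{SP}. It follows that $N = \RHom_B(A,X)$ is derived complete too.

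By hypothesis $\RHom_A(k,N) \cong \RHom_A(k,R) \cong k[s]$ for some $s$. Let $\m$ be the maximal ideal of $A$. Induction on length gives $\Ext^i_A(A/\m^j, N) = 0$ for $i \neq -s$. So $\mathrm{R}\Gamma_{\m}(N) \cong W[s]$, where $W$ is an $\m$-torsion module with $\RHom_A(k,W) \cong k$. Such a module is an injective hull of $k$.

The same applies to $R$, and hence $\mathrm{R}\Gamma_{\m}(N) \cong \mathrm{R}\Gamma_{\m}(R)$. The functor $\mathrm{R}\Gamma_{\m}$ is fully faithful on derived complete complexes, by the MGM equivalence \cite{PSY}. Therefore $N \cong R$.
\end{proof}

\begin{prop} \label{prop:compl}
Under Setup \ref{set:surj}, let $R$ be a rigid dualizing complex over $A/P$. Let $\hat P \to \hat A$ be the completion of $u$ at a maximal ideal $\m \subseteq A$. Then the dualizing complex $\hat R := \hat A \ot_A R$ is rigid over $\hat A/\hat P$.
\end{prop}

\begin{proof}
Put $k := A/\m$. Let $K$ be the Koszul DG $P$-ring on generators of $u^{-1}(\m)$. Then $K \to \hat P \ot_P K$ is a quasi-isomorphism of bounded flat complexes. By (\ref{eqn:kos}), neither $\RHom_B(k, R \boxtimes R)$ nor $\RHom_A(k,R)$ changes when $B$, $A$ and $R$ are tensored with $\hat P$. Now use (\ref{eqn:adj}) and Lemma \ref{lem:point}.
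\end{proof}

\section{Boundedness of the Derived Tensor Square} \label{sec:bdd}

Throughout this section Setup \ref{set:surj} is assumed, and $P$ and $A$ are local with residue field $k$. The goal is Theorem \ref{thm:bdd}.

Put $T := \Tor^P(k,k)$ and $T' := \Tor^A(k,k)$, placed in nonpositive degrees. We use two classical facts; see \cite[Section 1]{Av1}, \cite[Sections 6.3 and 10]{Av2} and \cite[Sections 1 and 3]{AI}.
\begin{itemize}
\item[(F1)] The minimal free resolutions $E$ and $E'$ of $k$, over $P$ and $A$ respectively, are DG rings (the acyclic closures). The map $u$ extends to a DG ring homomorphism $E \to E'$. Thus $T = k \ot_P E \to T' = k \ot_A E'$ is a homomorphism of DG rings with zero differentials.
\item[(F2)] The map $T \to T'$ is a homomorphism of connected Hopf algebras. Its graded dual is the map of enveloping algebras induced by a homomorphism $\pi^*(A) \to \pi^*(P)$ of graded Lie algebras. The homotopy Lie algebra $\pi^*$ is functorial for local homomorphisms inducing the identity on $k$.
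\end{itemize}
Let $C$ be the cokernel of $\pi^*(A) \to \pi^*(P)$, as a graded vector space.

\begin{dfn} \label{dfn:exc}
The homomorphism $u$ is \emph{exceptional} if $k$ has characteristic $0$, the space $C$ is finite-dimensional, and $C$ is nonzero in some even degree.
\end{dfn}

\begin{thm}[Boundedness] \label{thm:bdd}
Assume $u$ is not exceptional. If $M \in \DD^{\mathrm b}_{\mathrm f}(A)$ satisfies $M \cong \Sq_{A/P}(M)$, then $M \boxtimes M$ has bounded cohomology.
\end{thm}

The proof comes after four lemmas. Let $\bar T$ be the image of $T \to T'$. Let $H$ be the tensor product, over a homogeneous basis of $C$, of an exterior algebra on one generator for each odd basis element, and a divided power algebra on one generator for each even basis element.

\begin{lem} \label{lem:pbw}
There is an isomorphism of graded algebras $T \cong H \ot_k \bar T$, under which $T \to \bar T$ is induced by the augmentation of $H$. Moreover, $T'$ is a free $\bar T$-module.
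\end{lem}

\begin{proof}
Extend a homogeneous basis of the image of $\pi^*(A)$ to a basis of $\pi^*(P)$. By the Poincar\'e--Birkhoff--Witt theorem, the ordered monomials, with odd elements occurring at most once, form a basis of the dual of $T$.

The basis elements of $\pi^*(P)$ are primitive. So, as a coalgebra, the dual of $T$ is the tensor product of the coalgebras spanned by the permitted powers of the individual basis elements. The dual of $\bar T$ is the tensor product of those factors that come from the image of $\pi^*(A)$. Dualizing proves the first assertion.

The second holds because a connected Hopf algebra is free over any Hopf subalgebra \cite[Theorem 4.4]{MM}.
\end{proof}

Since $\tilde A$ is semi-free, the map $\tilde A \to k$ lifts to a DG $P$-ring homomorphism $\tilde A \to E$. We obtain DG ring homomorphisms
\[ B \longrightarrow F := A \ot_P E \longrightarrow T \longrightarrow T' . \]
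As a DG $B$-module, $T$ represents $k \boxtimes k$.

\begin{lem} \label{lem:two} \mbox{}
\begin{enumerate}
\item $T \otl_B A \cong T'$ in $\DD(T)$.
\item In $\DD(B)$, the object $T'$ is a direct sum of objects $k[j]$ with $j \geq 0$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $E \to E'$ makes $E'$ into a DG $F$-ring, and $T' = T \ot_F E'$.

(1) The DG $F$-module $F \otl_B A \cong A \otl_{\tilde A} A \otl_{\tilde A} E$ has cohomology $k$, in degree $0$. So it is isomorphic in $\DD(F)$ to $k$, and hence to $E'$. Now $T = k \ot_A F$, and both $F$ and $E'$ are K-flat over $A$. Therefore $T \otl_F E' \to T \ot_F E' = T'$ is an isomorphism.

(2) Consider the quasi-isomorphisms
\[ T' = k \ot_A E' \longleftarrow E' \ot_A E' \longrightarrow E' \ot_A k , \]
where $F$ acts on the right-hand factors. The last complex has zero differential, and $F$ acts on it through $k$.
\end{proof}

Let $K$ be the Koszul complex over $P$ on generators of its maximal ideal, and put $K' := K \ot_P K$. For $M \in \DD^{\mathrm b}_{\mathrm f}(A)$, the complex $K \ot_P M$ has cohomology of finite length. So it lies in the thick subcategory of $\DD(A)$ generated by $k$. Since $\boxtimes$ is exact in each variable,
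\begin{equation} \label{eqn:thick}
K' \ot_P (M \boxtimes M) \text{ lies in the thick subcategory of $\DD(B)$ generated by } T.
\end{equation}

\begin{lem} \label{lem:van}
If the algebra $H$ is not finitely generated, then $\RHom_B(k, M \boxtimes M) = 0$ for every $M \in \DD^{\mathrm b}_{\mathrm f}(A)$.
\end{lem}

\begin{proof}
Step 1. We show that $\RHom_T(\bar T, T) = 0$.

A divided power algebra on one generator is a polynomial algebra in characteristic $0$. In characteristic $p$ it is an infinite tensor product of algebras $k[y]/(y^p)$. Hence $H = \bigotimes_{i \geq 1} H_i$, with infinitely many factors. Each $H_i$ is $k[y_i]$ or $k[y_i]/(y_i^{e_i})$, where $e_i \geq 2$ and $y_i$ has negative degree.

Put $H_{\leq m} := H_1 \ot \cdots \ot H_m$ and $T_m := T/(y_1, \ldots, y_m)$. Then $T \cong H_{\leq m} \ot_k T_m$ and $\bar T = \varinjlim T_m$. Define
\[ W_m := \HH \bigl( \RHom_T(T_m,T) \bigr) = \HH \bigl( \RHom_{H_{\leq m}}(k,T) \bigr). \]
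The algebra $H_{\leq m}$ is a polynomial algebra tensored with a Frobenius algebra, so $\RHom_{H_{\leq m}}(k,H_{\leq m})$ is a shift of $k$. As an $H_{\leq m}$-module, $T$ is a direct sum of shifts of $H_{\leq m}$, indexed by a basis of $T_m$. This sum is finite in each degree, so it is also a product. It follows that $W_m$ is a shift of $T_m$, as a graded $T$-module.

For $l>m$, the image of $W_l \to W_m$ is killed by $y_{m+1}, \ldots, y_l$. The common annihilator of these elements in $T_m$ is either zero or generated by $\prod_{m<i\leq l} y_i^{e_i-1}$. So it lies in degrees $\leq m-l$. Thus, for fixed $m$ and in any fixed degree, the map $W_l \to W_m$ is zero for $l \gg 0$. Both $\varprojlim W_m$ and $\varprojlim^1 W_m$ vanish, and the Milnor exact sequence proves the claim.

\medskip \noindent
Step 2. By Lemmas \ref{lem:two}(1) and \ref{lem:pbw}, we get $\RHom_B(A,T) \cong \RHom_T(T',T) = 0$. Adjunction along $B \to A$ gives $\RHom_B(k,T) = 0$. By (\ref{eqn:thick}), the complex $\RHom_B(k, K' \ot_P (M \boxtimes M))$ vanishes. It has $\RHom_B(k, M \boxtimes M)$ as a direct summand, because $\Hom_P(K',k)$ has zero differential.
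\end{proof}

\begin{lem} \label{lem:desc}
Assume $H$ is finite-dimensional. Let $X \in \DD_{\mathrm f}(B)$. If $\RHom_B(k,X)$ has bounded below cohomology, then so does $X$.
\end{lem}

\begin{proof}
The objects $N \in \DD(B)$ for which $\RHom_B(N,X)$ has bounded below cohomology form a thick subcategory. It contains every direct sum of objects $k[j]$ with $j \geq 0$. So it contains $T'$, by Lemma \ref{lem:two}(2), and hence the direct summand $\bar T$.

The powers of the ideal $H^{<0}T$ give a finite filtration of $T$, whose quotients are finite sums of shifts of $\bar T$. So the subcategory contains $T$. By (\ref{eqn:thick}) with $M = A$, it contains $K' \ot_P B$. That is, $\Hom_P(K',X)$ has bounded below cohomology.

Suppose a complex has finite cohomology modules, and the cone of a nonunit of $P$ acting on it has bounded below cohomology. By Nakayama's Lemma the complex itself has bounded below cohomology. Apply this to the Koszul factors of $K'$, one at a time.
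\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bdd}]
We may assume $M \neq 0$. By (\ref{eqn:adj}), the complex $\RHom_B(k, M \boxtimes M) \cong \RHom_A(k,M)$ is nonzero and has bounded below cohomology. Lemma \ref{lem:van} shows that $H$ is finitely generated. So $C$ is finite-dimensional, and in positive characteristic it has no even part. In characteristic $0$ it has no even part because $u$ is not exceptional.

Thus $H$ is finite-dimensional. Lemma \ref{lem:desc} now applies to $M \boxtimes M \in \DD^-_{\mathrm f}(B)$.
\end{proof}

\begin{rem}
Finiteness conditions on the kernel of $T \to T'$ were introduced by Avramov and Iyengar \cite{AI}, in their study of almost small homomorphisms. Lemma \ref{lem:desc} is in the spirit of their bound on weak category, and of the mapping theorem of F\'elix and Halperin \cite{FH}.
\end{rem}

\section{The Counit of a Rigid Dualizing Complex} \label{sec:counit}

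In this section Setup \ref{set:surj} is assumed, $R$ is a dualizing complex over $A$, and $X := R \boxtimes R$. As before, $D = \RHom_P(A,P)$. The characteristic is arbitrary.

\begin{thm} \label{thm:local}
Assume that $P$ and $A$ are complete local, $R$ is rigid over $A/P$, and $X$ has bounded cohomology. Then $P$ is Gorenstein, $R \cong D$, and $\nu$ is an isomorphism.
\end{thm}

Three lemmas are needed. The first does not require the rings to be local.

We view DG $B$-modules as DG $\tilde A$-modules through the first tensor factor. For $Z \in \DD(B)$ put $Z^\dagger := \RHom_{\tilde A}(Z,R) \in \DD(B)$. The morphism $Z \to Z^{\dagger\dagger}$ is an isomorphism for $Z \in \DD_{\mathrm f}(B)$, since this can be checked in $\DD(A)$. Adjunction, together with $\RHom_A(R,R) \cong A$, gives
\begin{equation} \label{eqn:dag}
\RHom_B(A,Z^\dagger) \cong \RHom_A(A \otl_B Z, R), \qquad X^\dagger \cong \RHom_P(R,A).
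\end{equation}
A morphism $\tau : R \to A$ in $\DD(P)$ is therefore an element of $\HH^0(X^\dagger)$. It determines morphisms
\[ \beta_\tau : B \to X^\dagger \ \text{ in } \DD(B), \qquad r_\tau : X \to R \ \text{ in } \DD(A), \]
with $\beta_\tau(1) = \tau$ and $r_\tau(x \ot x') = x \cdot \tau(x')$. If $R = D$ and $t : D \to P$ is evaluation at $1$, then $\beta_{ut} = \nu$, by the formula for $\nu$.

\begin{lem} \label{lem:beta} \mbox{}
\begin{enumerate}
\item If $\beta_\tau$ is an isomorphism, then so is the composite $\RHom_B(A,X) \to X \xrightarrow{r_\tau} R$. In particular $R$ is rigid over $A/P$.
\item If $R$ is rigid over $A/P$ and $X$ has bounded cohomology, then $\beta_\tau$ is an isomorphism for some $\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The dual of $\beta_\tau$ is an isomorphism $X \cong B^\dagger$, which identifies $r_\tau$ with evaluation at $1$. The composite in question becomes the dual of the quasi-isomorphism $\tilde A \to B \to A$.

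(2) Put $Y := X^\dagger \in \DD^{\mathrm b}_{\mathrm f}(B)$. Then $A \otl_B Y \in \DD^-_{\mathrm f}(A)$. By (\ref{eqn:dag}) its dual is $\RHom_B(A,X) \cong R$. Hence $A \otl_B Y \cong A$.

Since $\HH^0(B) = A$, any nonzero $Z \in \DD^-(B)$ has the same top cohomology as $A \otl_B Z$, in the same degree. So the top cohomology of $Y$ is $\HH^0(Y) \cong A$. Let $\tau$ be a generator. Then $A \otl_B \beta_\tau$ is an isomorphism, and the same observation shows that the cone of $\beta_\tau$ is zero.
\end{proof}

From here on we assume the hypotheses of Theorem \ref{thm:local}. Let $\n$ be the maximal ideal of $P$. We write $\bar a \in k = P/\n$ for the class of $a \in P$. The rigidifying isomorphism gives a \emph{comultiplication}
\[ c : R \xrightarrow{\ \rho\ } \RHom_B(A,X) \longrightarrow X \]
in $\DD(B)$. Choose $\tau$ as in Lemma \ref{lem:beta}(2). By item (1) of that lemma, we may multiply $\tau$ by a unit so that $r_\tau \circ c = \mathrm{id}_R$. Because $u$ is surjective, we have
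\begin{equation} \label{eqn:gen}
\Hom_{\DD(B)}(R,X) = P \cdot c, \qquad \Hom_{\DD(P)}(R,A) = P \cdot \tau .
\end{equation}

Consider the functor $\Phi := \HH(k \otl_P -)$ from $\DD(P)$ to graded vector spaces. By the K\"unneth formula it is symmetric monoidal. The algebra $G := \Phi(A)$ is nonpositively graded, with $G^0 = k$. The graded $G$-module $V := \Phi(R)$ is nonzero, bounded above, and finite-dimensional in each degree.

Put $\Delta := \Phi(c) : V \to V \ot_k V$. Let $e : V \to k$ be $\Phi(\tau)$ followed by the augmentation $G \to k$. Define $\lambda := (1 \ot e) \circ \Delta : V \to V$.

\begin{lem} \label{lem:unip}
The operator $\lambda$ is unipotent in each degree. Moreover $e \neq 0$, $(e \ot e) \circ \Delta = e$, and $(e \ot 1) \circ \Delta = \lambda$.
\end{lem}

\begin{proof}
Since $c$ is $B$-linear, $\Delta(gv) = (g \ot 1)\Delta(v)$ for $g \in G$. So $\lambda$ is $G$-linear. Write $\Delta(v) = \sum v' \ot v''$. The equation $r_\tau \circ c = \mathrm{id}$ gives
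\[ v = \sum v' \cdot \Phi(\tau)(v'') \equiv \lambda(v) \pmod{G^{<0}V}. \]
Hence $(\lambda-1)^j V \subseteq (G^{<0})^j V$. In a fixed degree this vanishes for $j \gg 0$. So $\lambda$ is unipotent, and in particular $e \neq 0$.

By (\ref{eqn:gen}), the composite of $(\tau \ot \tau) \circ c$ with the multiplication of $A$ equals $b\tau$, for some $b \in P$. Therefore $e \circ \lambda = (e \ot e) \circ \Delta = \bar b e$. Unipotence forces $\bar b = 1$.

Let $\sigma$ be the symmetry of $R \otl_P R$. It is semilinear for the automorphism of $B$ that exchanges the two factors. The homomorphism $B \to A$ is invariant under that automorphism. So $\sigma \circ c$ again comes from a morphism $R \to X$ in $\DD(B)$. By (\ref{eqn:gen}) we have $\sigma \circ c = ac$ for some $a \in P$, and hence $\Phi(\sigma) \circ \Delta = \bar a \Delta$. Applying $e \ot e$ shows that $\bar a = 1$. Applying $1 \ot e$ then gives $(e \ot 1) \circ \Delta = \lambda$.
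\end{proof}

\begin{lem}[Lifting the Counit] \label{lem:lift}
There is a morphism $\epsilon : R \to P$ in $\DD(P)$ with $\Phi(\epsilon) = e$.
\end{lem}

\begin{proof}
Let $L$ be the minimal free resolution of $R$ over $P$, so that $V = k \ot_P L$. Represent $c$ by a chain map $L \to L \ot_P L$. The complex of finite free modules $U := \Hom_P(L,P)$ has a bilinear product $\alpha * \alpha' := (\alpha \ot \alpha') \circ c$, which satisfies the Leibniz rule. We do not need it to be associative.

For a lift $\epsilon \in U^0$ of $e$, define an operator on each $U^i$ by
\[ \Theta_\epsilon(\alpha) := \epsilon * \alpha + \alpha * \epsilon - \alpha . \]
By Lemma \ref{lem:unip}, its reduction modulo $\n$ is the transpose of the unipotent operator $2\lambda - 1 = 1 + 2(\lambda-1)$. So $\Theta_\epsilon$ is bijective on every $U^i$.

The equation $\epsilon * \epsilon - \epsilon = 0$ is a square system of polynomial equations on $U^0$. By Lemma \ref{lem:unip}, $e$ solves it modulo $\n$. Its Jacobian is $\Theta_\epsilon$. Hensel's Lemma provides an exact solution $\epsilon$ lifting $e$.

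Applying the differential of $U$ to this equation gives $\Theta_\epsilon(\mathrm{d}\epsilon) = 0$ in $U^1$. Thus $\mathrm{d}\epsilon = 0$, and $\epsilon$ is a chain map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By (\ref{eqn:gen}) we have $u\epsilon = a\tau$ for some $a \in P$. Then $e = \bar a e$, so $a$ is a unit. Hence $r_{u\epsilon} = 1 \ot \epsilon$ generates $\Hom_{\DD(A)}(X,R) = \HH^0(X^\dagger)$.

The complete local ring $P$ has a dualizing complex $\omega$. After shifting it, we may identify $R$ with $\RHom_P(A,\omega)$. Let $t : R \to \omega$ be evaluation at $1$. For every $N \in \DD(A)$, composition with $t$ is a bijection
\[ \Hom_{\DD(A)}(N,R) \longrightarrow \Hom_{\DD(P)}(N,\omega). \]
We use this twice.

First take $N := R \otl_P \omega$. The morphism $\epsilon \ot 1 : N \to \omega$ factors through $t$. Since $\Phi(\epsilon \ot 1) = e \ot 1$ is surjective, so is $\Phi(t) : V \to \Phi(\omega)$.

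Next take $N := X$. The module $\Hom_{\DD(P)}(X,\omega)$ is generated by $t \circ (1 \ot \epsilon) = t \ot \epsilon$. So $\epsilon \ot t = b \cdot (t \ot \epsilon)$ for some $b \in P$. Choose $v_0 \in V^0$ with $e(v_0) = 1$. Applying $\Phi$ and evaluating at $v_0 \ot v$ gives
\[ \Phi(t)(v) = \bar b \cdot e(v) \cdot \Phi(t)(v_0) \quad \text{for all } v \in V. \]
Thus the nonzero space $\Phi(\omega)$ is spanned by one vector, of degree $0$. This means that $\omega \cong P$. So $P$ is Gorenstein and $R \cong D$.

Identify $\omega$ with $P$. The last display shows that $\Phi(t)$ is a nonzero multiple of $e$. By (\ref{eqn:gen}), $ut$ is then a unit multiple of $\tau$. Hence $\nu = \beta_{ut}$ is an isomorphism.
\end{proof}

\section{The Existence Criterion and its Consequences} \label{sec:crit}

We return to an EFT $\K$-ring $A$ with a presentation $\K \to P \to A$. For a maximal ideal $\m \subseteq A$, we write $P_{\m}$ for the localization of $P$ at the preimage of $\m$. The map $\K \to P$ is flat with regular fibers. So (G) holds if and only if all the rings $P_{\m}$ are Gorenstein \cite[Theorem 23.4]{Ma}.

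\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Suppose the kernel of $P \to A$ has $g$ generators. Each $P_{\m}$ is Gorenstein of dimension at most $d := \dim A + g$. Therefore
\[ \Ext^i_A(N,D) \cong \Ext^i_P(N,P) = 0 \]
for all $i>d$ and all finite $A$-modules $N$. So $D$ lies in $\DD^{\mathrm b}_{\mathrm f}(A)$ and has finite injective dimension. Each $D_{\m}$ is dualizing, and hence $D$ is dualizing.

By (T) and Lemma \ref{lem:beta}(1), $D$ is rigid over $A/P$. By Lemma \ref{lem:pres}, $D[n]$ is rigid over $A/\K$.

(2) We prove this under the weaker assumption that no $P_{\m} \to A_{\m}$ is exceptional. Being exceptional is unaffected by completion, since $T$ and $T'$ are.

A ring with a dualizing complex has finite dimension \cite[V.7.2]{RD}. By Lemma \ref{lem:pres} there is a rigid dualizing complex $R$ over $A/P$. Complete at a maximal ideal $\m$. By Proposition \ref{prop:compl}, $\hat R$ is rigid over $\hat A/\hat P$. By Theorem \ref{thm:bdd}, its derived tensor square is bounded. Theorem \ref{thm:local} now says that $\hat P$ is Gorenstein, that $\hat R \cong \hat P \ot_P D$, and that (T) holds for $\hat P \to \hat A$.

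As $\m$ is arbitrary, (G) holds and $D \in \DD^{\mathrm b}_{\mathrm f}(A)$. The latter implies that $\nu$ commutes with flat base change on $P$. So $\nu$ is an isomorphism after completion at every $\m$, and (T) holds.

(3) This is Proposition \ref{prop:uniq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:base}]
The implication (i) $\Rightarrow$ (ii) is the theorem of \cite{OSY}, and it is also a case of Theorem \ref{thm:main}(1). The implication (ii) $\Rightarrow$ (iii) is trivial.

Assume (iii). Then $\K$ has a dualizing complex, so its dimension is finite. Fix a maximal ideal $\p \subseteq \K$, with residue field $k$. Put
\[ P := \K[t], \qquad A := P/(t^2, \p t) = \K \oplus kt, \qquad \m := (\p,t). \]
The maps $\K_{\p} \to P_{\m}$ and $\K_{\p} \to A_{\m}$ have retractions, so both induce surjections on $\pi^*$. We also have $\Tor^{P_{\m}}(k,k) \cong \Tor^{\K_{\p}}(k,k) \ot_k (k \oplus k[1])$. By the Poincar\'e--Birkhoff--Witt theorem, $\pi^i(P_{\m}) \to \pi^i(\K_{\p})$ is therefore bijective for $i \geq 2$. So $\pi^i(A_{\m}) \to \pi^i(P_{\m})$ is surjective for $i \geq 2$, and $P_{\m} \to A_{\m}$ is not exceptional.

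As in the previous proof, (T) holds for the completion at $\m$. The target of that evaluation morphism is bounded below, so $(A \otl_P A)_{\p}$ has bounded cohomology.

Now $A \otl_P A$ is the cone of $t \ot 1 - 1 \ot t$ acting on $A \otl_{\K} A$. This element acts nilpotently on cohomology. Hence $(A \otl_{\K} A)_{\p}$ has bounded cohomology, and so does its direct summand $k \otl_{\K_{\p}} k$. Thus $\K_{\p}$ is regular.
\end{proof}

A local ring $S$ is called \emph{Tor-persistent} \cite{AINS} if every finite module $M$ with $\Tor^S_i(M,M) = 0$ for $i \gg 0$ has finite projective dimension. Complete intersections have this property, by work of Avramov and Buchweitz; see \cite[Section 1]{AINS}. According to the preprint \cite[Corollary B]{TP}, so do all local rings of residue characteristic $2$.

\begin{cor} \label{cor:ffd}
Assume that for each maximal ideal $\m \subseteq A$, the ring $P_{\m}$ is Tor-persistent and has positive residue characteristic. Then $A/\K$ has a rigid dualizing complex if and only if $\dim A < \infty$, condition \textup{(G)} holds, and $A$ has finite flat dimension over $\K$.
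\end{cor}

\begin{proof}
Finite flat dimension implies (T), so Theorem \ref{thm:main}(1) gives one direction. For the other, Theorem \ref{thm:main}(2) gives $\dim A < \infty$, (G) and (T). Then $D$ is bounded, and (T) shows that $A \otl_P A$ is bounded. So each $A_{\m}$ is perfect over $P_{\m}$. Perfection is a local property \cite[Theorem 4.1]{AIL}, and $P$ is flat over $\K$.
\end{proof}

\section{Rigid Dualizing Complexes of Infinite Flat Dimension} \label{sec:zero}

In this section all rings contain $\Q$. Theorem \ref{thm:zero} will follow from a change of base that is special to characteristic zero.

\begin{thm}[Change of Base] \label{thm:change}
Let $(S,\n,k)$ be a complete local ring containing $\Q$, and let $A := S/I$ with $I \subseteq \n$. Let $f_1, \ldots, f_h \in \n I$ be an $S$-regular sequence, and put $\K := S/(f_1, \ldots, f_h)$. A dualizing complex $R$ is rigid over $A/S$ if and only if $R[3h]$ is rigid over $A/\K$.
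\end{thm}

\begin{proof}
By induction we may assume $h=1$. Write $f = f_1 = \sum_i x_i a_i$, with $x_i \in \n$ and $a_i \in I$.

\medskip \noindent
Step 1. Let $\tilde \K := S[\theta]$ be the Koszul DG ring with $\mathrm{d}\theta = f$. Choose a semi-free DG $\tilde \K$-ring resolution $\tilde A \to A$, and a semi-free resolution $\tilde R \to R$ over $\tilde A$. Put
\[ B' := \tilde A \ot_S \tilde A, \quad X' := \tilde R \ot_S \tilde R, \quad B := \tilde A \ot_{\tilde \K} \tilde A, \quad X := \tilde R \ot_{\tilde \K} \tilde R . \]
Shifting $R$ by $3$ shifts its square by $6$. So, by Lemma \ref{lem:point} and (\ref{eqn:adj}), it suffices to prove that
\begin{equation} \label{eqn:three}
\RHom_B(k,X) \cong \RHom_{B'}(k,X')[-3].
\end{equation}

The DG ring $\tilde \K \ot_S \tilde \K$ is the exterior algebra over $\tilde \K$ on the cocycle $z := \theta \ot 1 - 1 \ot \theta$. Adjoin a polynomial variable $y$ of degree $-2$ with $\mathrm{d}y = z$. Since $\mathrm{d}(y^j) = j y^{j-1} z$ and $\Q \subseteq S$, the resulting DG ring resolves $\tilde \K$.

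Both $B'$ and $X'$ are K-flat over $\tilde \K \ot_S \tilde \K$. Therefore we may replace $B$ by $B'[y]$, and $X$ by $B'[y] \ot_{B'} X'$.

\medskip \noindent
Step 2. Choose $\alpha_i \in \tilde A^{-1}$ with $\mathrm{d}\alpha_i = a_i$. The cocycle $\theta - \sum x_i \alpha_i$ is a coboundary in $\tilde A$. So $z$ is cohomologous in $B'$ to $\sum x_i (\alpha_i \ot 1 - 1 \ot \alpha_i)$, and each bracket is a cocycle.

Let $K$ be the Koszul DG $S$-ring on the elements $x_i$. Put $B'' := K \ot_S B'$ and $Z := \Hom_S(K,X')$. The $x_i$ are coboundaries in $B''$, so $z = \mathrm{d}q$ for some $q \in B''$ of degree $-2$. Then $w := y - q$ is a cocycle, and
\[ K \ot_S B'[y] = \Q[w] \ot_{\Q} B'', \qquad \Hom_S \bigl( K, B'[y] \ot_{B'} X' \bigr) = \Q[w] \ot_{\Q} Z . \]

\medskip \noindent
Step 3. Over $\Q[w] \ot B''$, the DG module $B''$ is resolved by the cone of multiplication by $w$. This element has degree $-2$, and it acts injectively on $\Q[w] \ot Z$ with cokernel $Z$. Hence
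\[ \RHom_{\Q[w] \ot B''} \bigl( B'', \Q[w] \ot Z \bigr) \cong Z[-3] \]
in $\DD(B'')$. Using (\ref{eqn:kos}) twice, we obtain
\begin{align*}
\RHom_B(k,X) &\cong \RHom_{\Q[w] \ot B''} \bigl( k, \Q[w] \ot Z \bigr) \\
&\cong \RHom_{B''}(k,Z)[-3] \cong \RHom_{B'}(k,X')[-3].
\end{align*}
This is (\ref{eqn:three}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
Put $S := Q/(f_{h+1}, \ldots, f_c)$. By Theorem \ref{thm:change}, $A/\K$ has a rigid dualizing complex if and only if $A/S$ has one.

Suppose $A$ has finite projective dimension over $S$. By Theorem \ref{thm:main}(1), the complex $\RHom_S(A,S) \cong \RHom_{\K}(A,\K)[-h]$ is rigid over $A/S$. Theorem \ref{thm:change} shows that $\RHom_{\K}(A,\K)[2h]$ is rigid over $A/\K$.

For the converse, we first check that $S \to A$ is not exceptional. Since $S$ is a complete intersection, $\pi^i(S) = 0$ for $i \geq 3$ \cite[Section 7.3]{Av2}. For any local ring, $\pi^2$ is dual to the first Koszul homology on minimal generators of the maximal ideal. For a quotient $Q/\mathfrak{a}$ this homology is naturally
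\[ \operatorname{Ker} \bigl( \mathfrak{a}/\n\mathfrak{a} \to \n/\n^2 \bigr). \]
The elements $f_{h+1}, \ldots, f_c$ are independent in $I/\n I$. So $\pi^2(A) \to \pi^2(S)$ is surjective, and the cokernel $C$ has no even part.

Now suppose $A/S$ has a rigid dualizing complex. Theorems \ref{thm:bdd} and \ref{thm:local} give (T) for $S \to A$, so $A \otl_S A$ is bounded. Since $S$ is Tor-persistent, $A$ has finite projective dimension over $S$.
\end{proof}

Suppose $h>0$ in Theorem \ref{thm:zero}, and a rigid dualizing complex exists. Then (T) fails for $\K \to A$. Otherwise $\RHom_{\K}(A,\K)$ and its shift by $2h$ would both be rigid, contradicting Proposition \ref{prop:uniq}. In particular $A$ has infinite flat dimension over $\K$.

\begin{exa}
Let $k$ be a field of characteristic zero. The complex $k[2]$ is rigid over $k$ relative to $k[x]/(x^2)$. For the node $\K = k[[x,y]]/(xy)$ and its branch $A = \K/(y)$, the rigid dualizing complex is $A[2]$. If $k$ is replaced by a field of positive characteristic, neither example has a rigid dualizing complex, by Corollary \ref{cor:ffd}.
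\end{exa}

\begin{rem} \label{rem:left}
We have proved the criterion of Theorem \ref{thm:main} to be necessary and sufficient whenever no $P_{\m} \to A_{\m}$ is exceptional, in any characteristic. When exceptional points are present, we have a full classification only in the setting of Theorem \ref{thm:zero}. Whether (G) and (T) imply finite flat dimension over rings that are not known to be Tor-persistent is not addressed here, and none of our theorems depends on the answer.
\end{rem}

\end{document}
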